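\documentclass[11pt,a4paper,leqno]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\title{A short proof of Kawakita's theorem\\
on divisorial contractions to smooth points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{constr}[defn]{Construction}

\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}{Remark}[defn]

\newtheoremstyle{citing}
{3pt}{3pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\ga}{{\mathfrak a}}
\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gm}{{\mathfrak m}}

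\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
Kawakita proved that a threefold divisorial contraction to a smooth point
is a weighted blow-up. We give a short proof. The singular Riemann--Roch
formula attaches to the contraction a Dynkin diagram whose determinant
bounds the discrepancy, and this bound shows that local parameters of
largest order along the exceptional divisor define the weighted blow-up.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
To apply the minimal model program or the Sarkisov program to a given
threefold, one needs to know the divisorial contractions
$f \colon (Y \supset E) \to (X \ni P)$ which can occur over its points.
When $Y$ is smooth, or more generally Gorenstein, they are known by the
work of S.\@ Mori (\cite{M82}) and S.\@ Cutkosky (\cite{Cu88}).
With no such condition on $Y$, they were found by Y.\@ Kawamata over a
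terminal quotient singularity (\cite{K96}) and by A.\@ Corti over an
ordinary double point (\cite{Co00}). Over a smooth point the answer was
conjectured by Corti and proved by M.\@ Kawakita (\cite{Kk01}).
The purpose of this paper is to simplify the proof.

\begin{varthm}[Theorem \ref{mainthm}]
Every $3$-dimensional divisorial contraction of a divisor to a smooth point
$P$ is, in suitable local parameters at $P$, the weighted blow-up with
weights $(1,m,n)$ for some coprime positive integers $m$ and $n$.
\end{varthm}

Write $K_Y=f^*K_X+aE$. Kawakita computes the colength of $f_*\sO_Y(-iE)$
for $i\le a$ from Reid's singular Riemann--Roch formula and relative
vanishing. He then lists the possible fictitious singularities of $Y$,
reaches $E$ by a tower of blow-ups of points and curves, and compares the
colengths with those arising in the tower, case by case.

We keep his first step, which we prove again in a compact form
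(Proposition \ref{numerics}), and replace the rest. It suffices to find two
members of a system of local parameters whose orders along $E$ add up to at
least $a$ (Lemma \ref{criterion}). Our main observation is that the colength
formula for $i=1$ says that a certain tree is a Dynkin diagram, and that the
determinant of this diagram is a multiple of $a$ (Proposition \ref{dynkin}).
In types $D$ and $E$ the determinant is at most $4$, and two parameters of
order at least $2$ are enough (Subsection \ref{typeDE}). In type $A$ we
choose the parameters so that the sum of their orders is maximal, and count
monomials (Subsection \ref{typeA}). Thus we need no tower of blow-ups and no
table of fictitious singularities. Nor do we use Cutkosky's classification
or the terminality criterion for weighted blow-ups, both of which enter in
\cite{Kk01}. As in \cite{Kk01}, the structure theory of terminal
singularities is used through the general results collected in Theorem
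\ref{tools}.

The closest later work is also Kawakita's. The numerical cases are tabulated
for all Gorenstein points in \cite{Kk02} and \cite{Kk03}, and the bounds of
Proposition \ref{dynkin} can be read from those tables. Formula
\eqref{graded} below appears in \cite{Kk03} in the range $i<\min\{r_2,a\}$.
Dynkin diagrams arise there geometrically, through the general elephant
theorem, which we do not use (see Remark \ref{elephant}). The idea of
identifying $E$ by comparing discrepancies comes from \cite{K96} and
\cite{Kk03}, and that of fitting coordinates to the graded ring of $E$ is
used, for example, in \cite{Kk12}. Finally, the classification is treated in
the book \cite[Chapter 3]{Kk24}, and the preprint \cite{Ku04} announces a
different approach which allows canonical singularities on $Y$. We have not
been able to compare our argument with these last two texts.

\section{Statement of the theorem}
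The ground field $k$ is algebraically closed of characteristic zero.
The results which we quote from the complex literature hold over $k$ by the
Lefschetz principle.

\begin{defn}
A \emph{divisorial contraction} is a projective birational morphism
$f\colon Y\to X$ of normal varieties, of relative Picard number $1$, such
that $Y$ is $\mQ$-factorial and terminal, $-K_Y$ is $f$-ample, and the
exceptional locus is a prime divisor $E$.
\end{defn}

Let $x,y,z$ be local parameters at a smooth point $P$ of a threefold $X$,
and give them positive integral weights. The \emph{weighted blow-up} with
these weights is $\Proj_X\bigoplus_{i\ge0}\gb_i$, where $\gb_i$ is the ideal
generated by the monomials in $x,y,z$ of weight at least $i$.

\begin{thm}[Kawakita]\label{mainthm}
Let $f\colon (Y\supset E)\to(X\ni P)$ be an algebraic germ of a
$3$-dimensional divisorial contraction, and suppose that $f(E)=P$ is a
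smooth point of $X$. Then there are local parameters $x,y,z$ at $P$ and
coprime positive integers $m,n$ such that $f$ is the weighted blow-up in
which $x,y,z$ have weights $1,m,n$.
\end{thm}

\section{Proof of the theorem}
\subsection{Strategy}
Let $\sO=\sO_{X,P}$, let $\gm$ be its maximal ideal, and let $\nu$ be the
order of vanishing along $E$. For $i\ge0$ we put
\[
\ga_i=f_*\sO_Y(-iE)_P=\{g\in\sO \mid \nu(g)\ge i\},\qquad
\ell(i)=\dim_k\sO/\ga_i .
\]
Thus $\ga_1=\gm$ and $\ell(1)=1$. The discrepancy $a$, defined by
$K_Y=f^*K_X+aE$, is a positive integer. Hence $-E$ is $f$-ample and
$Y=\Proj_X\bigoplus_{i\ge0}f_*\sO_Y(-iE)$.

The following lemma is a form of the well-known fact that the log canonical
places of a simple normal crossing pair are monomial valuations.

\begin{lem}\label{criterion}
Let $x,y,z$ be local parameters at $P$, and put $m=\nu(y)$, $n=\nu(z)$.
\begin{enumerate}
\item[\textup{(1)}] We have $\nu(x)+m+n\le a+1$. In particular $a\ge2$.
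\item[\textup{(2)}] If $m+n\ge a$, then $f$ is the weighted blow-up with
weights $(1,m,n)$, and $m$ and $n$ are coprime.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The form $\omega=dx\wedge dy\wedge dz$ has order $a$ along $E$. Let $t$
be a uniformizer of $\sO_{Y,E}$. Each of $dx/x$, $dy/y$, $dz/z$ is the sum
of an integral multiple of $dt/t$ and a form regular at the generic point of
$E$. So $\omega/xyz$ has at most a simple pole along $E$, which is the
assertion.

(2) By (1), $\nu(x)=1$ and $m+n=a$. The functions $\eta=y/x^m$ and
$\zeta=z/x^n$ are units of $\sO_{Y,E}$, and
\[
\omega=x^{a}\,dx\wedge d\eta\wedge d\zeta .
\]
Hence $(x,\eta,\zeta)$ is \'etale at a general point of $E$, where $E$ is
defined by $x=0$. It follows that $\eta|_E$ and $\zeta|_E$ are algebraically
independent over $k$. So every non-zero weighted homogeneous polynomial
$h(x,y,z)=x^ih(1,\eta,\zeta)$ of weight $i$ has $\nu(h)=i$. Now
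$\gb_i\subseteq\ga_i$ for all $i$, and an element of
$\gb_i\setminus\gb_{i+1}$ is congruent to such an $h$ modulo $\gb_{i+1}$, so
it has order exactly $i$. Therefore $\ga_i=\gb_i$ for all $i$, and $f$ is
the weighted blow-up.

\'Etale locally along $E$, one chart of $Y$ is thus the quotient of $\mA^3$
by $\mu_n$ acting with weights $(1,m,-1)$, with $E$ given by the third
coordinate. A non-zero point of the second axis has stabilizer
$\mu_{\gcd(m,n)}$, acting with weights $(1,0,-1)$. If $\gcd(m,n)>1$, then
$Y$ is singular along a curve. This is impossible, since terminal threefold
singularities are isolated.
\end{proof}

Our task is therefore to find local parameters with $\nu(y)+\nu(z)\ge a$.

\subsection{Preliminaries}
We replace $X$ by a smooth projective compactification of a neighbourhood of
$P$, and extend $f$ as an isomorphism away from $P$. Then $Y$ is projective
and terminal, and $E^3=(-E)^2\cdot E>0$.

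For integers $r\ge1$ and $j$ we put
\[
\beta_r(j)=\frac{\overline{j}\,(r-\overline{j})}{r},\qquad
\text{where }\ \overline{j}=j-r\lfloor j/r\rfloor .
\]
This is an even function of $j$ with period $r$, and $\beta_1=0$.
We use three general results on terminal threefolds.

\begin{thm}\label{tools}
Let $Y$ be a projective threefold with terminal singularities, and let $D$
be a $\mQ$-Cartier Weil divisor on $Y$.
\begin{enumerate}
\item[\textup{(1)}]
\textup{(\cite[Theorem 1-2-5, Remark 1-2-6]{KMM87})}
If $f\colon Y\to X$ is a projective birational morphism and $D-K_Y$ is
$f$-nef, then $R^jf_*\sO_Y(D)=0$ for $j>0$.
\item[\textup{(2)}] \textup{(\cite[Corollary 5.2]{K88})}
If $rK_Y$ is Cartier, then so is $rD$.
\item[\textup{(3)}] \textup{(\cite[Theorem 10.2]{R87})}
There is a finite family of pairs $(r_Q,b_Q)$ of coprime positive integers,
indexed by the fictitious singularities $Q$ of $Y$ and independent of $D$,
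with the following property. If $D-sK_Y$ is Cartier for an integer $s$, then
\[
\chi(\sO_Y(D))=\chi(\sO_Y)+\frac{D(D-K_Y)(2D-K_Y)+D\cdot c_2(Y)}{12}
+\sum_Qc_Q(s),
\]
where, with $\overline{s}$ the residue of $s$ modulo $r_Q$,
\[
c_Q(s)=-\overline{s}\,\frac{r_Q^2-1}{12r_Q}
+\frac12\sum_{0<j<\overline{s}}\beta_{r_Q}(jb_Q).
\]
\end{enumerate}
\end{thm}

All we need about $c_Q$ is that it has period $r_Q$ and satisfies
\begin{equation}\label{even}
c_Q(s)+c_Q(-s)=-\tfrac12\beta_{r_Q}(sb_Q).
\end{equation}
This is clear if $\overline{s}=0$. Otherwise, substitute $r_Q-j$ for $j$ in
the sum defining $c_Q(-s)$. The two sums then run together over all
$0<j<r_Q$ other than $\overline{s}$, and the two leading terms add up to
$-(r_Q^2-1)/12$. As $b_Q$ is prime to $r_Q$, we have
$\frac12\sum_{0<j<r_Q}\beta_{r_Q}(jb_Q)=(r_Q^2-1)/12$, and \eqref{even}
follows.

In the group of Weil divisors on $Y$ modulo Cartier divisors we have
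$[K_Y]=a[E]$, while the order of $[E]$ divides that of $[K_Y]$ by Theorem
\ref{tools}\,(2). So the two classes generate the same finite group, and
$E-eK_Y$ is Cartier for some integer $e$. Define $v_Q$ by
\[
v_Q\equiv\pm eb_Q \pmod{r_Q},\qquad 0\le v_Q\le r_Q/2 .
\]
If $v_Q=0$, then $r_Q$ divides $e$ and $c_Q(ie)=0$ for all $i$. We may
therefore restrict attention to the set $I$ of those $Q$ with $v_Q\ge1$.
Put $R=\prod_{Q\in I}r_Q$.

The next proposition is a reformulation of Kawakita's formulas in
\cite{Kk01}.

\begin{prop}\label{numerics}
The number $RE^3$ is a positive integer, and
\begin{equation}\label{length}
2\ell(i)=i^2aE^3+\sum_{Q\in I}\beta_{r_Q}(iv_Q)\qquad(0\le i\le a).
\end{equation}
\end{prop}

\begin{proof}
Write $\chi(i)=\chi(\sO_Y(iE))$. By Theorem \ref{tools}\,(3),
\[
\chi(i)=\chi(0)+\frac{(2i^3-3ai^2+a^2i)E^3+iE\cdot c_2(Y)}{12}
+\sum_{Q\in I}c_Q(ie).
\]
The last sum has period $R$. So $\chi(i+R)-\chi(i)$ is an integer-valued
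quadratic polynomial in $i$, and its second difference $RE^3$ is an integer.
Moreover \eqref{even} gives
\[
2\chi(0)-\chi(i)-\chi(-i)
=\frac12\Bigl(i^2aE^3+\sum_{Q\in I}\beta_{r_Q}(iv_Q)\Bigr).
\]
For $j\le a$ the divisor $jE-K_Y$ is $f$-nef, so
$\chi(j)=\chi(f_*\sO_Y(jE))$ by Theorem \ref{tools}\,(1). Hence for
$0\le i\le a$ we have $\chi(0)=\chi(i)=\chi(\sO_X)$ and
$\chi(-i)=\chi(\sO_X)-\ell(i)$, and the left hand side equals $\ell(i)$.
\end{proof}

For $i=1$, formula \eqref{length} reads
\begin{equation}\label{schur}
2-\sum_{Q\in I}\frac{v_Q(r_Q-v_Q)}{r_Q}=aE^3>0 .
\end{equation}
We shall recognize the left hand side as a Schur complement.

\begin{constr}
For each $Q\in I$ take a chain of $r_Q-1$ vertices. Add one further vertex
$o$, and for each $Q$ join $o$ to the $v_Q$-th vertex of the corresponding
chain. Let $\Gamma$ be the resulting tree. Let $C$ be its Cartan matrix: the
diagonal entries are $2$, and the other entries are $-1$ or $0$ according as
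the two vertices are adjacent or not.
\end{constr}

Recall that a tree with positive definite Cartan matrix is one of the Dynkin
diagrams $A_l$, $D_l$ ($l\ge4$), $E_6$, $E_7$, $E_8$, and that the
determinants of these are $l+1$, $4$, $3$, $2$, $1$ respectively
(\cite[Sections 2.4 and 2.7]{H90}).

\begin{prop}\label{dynkin}
The tree $\Gamma$ is a Dynkin diagram, and $a$ divides $\det C$.
In particular $a\le l+1$ in type $A_l$, and $a\le4$ in types $D$ and $E$.
\end{prop}

\begin{proof}
The Cartan matrix of a chain of $r-1$ vertices is positive definite with
determinant $r$. Deleting the $v$-th vertex leaves chains with determinants
$v$ and $r-v$, so by Cramer's rule the $v$-th diagonal entry of the inverse
matrix is $v(r-v)/r$. Thus the block of $C$ belonging to
$\Gamma\setminus\{o\}$ is positive definite with determinant $R$, and its
Schur complement in $C$ is the left hand side of \eqref{schur}. Hence $C$ is
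positive definite and $\det C=a\cdot RE^3$, where $RE^3$ is a positive
integer by Proposition \ref{numerics}.
\end{proof}

\begin{rem}\label{elephant}
For the weighted blow-up with weights $(1,m,n)$, the tree $\Gamma$ is
$A_{m+n-1}$. It is the resolution graph of the surface $yz+x^{m+n}=0$, whose
strict transform is an anticanonical divisor on $Y$. So $\Gamma$ serves as a
numerical substitute for the general elephant of \cite{Kk03}.
\end{rem}

\subsection{Proof of $\nu(y)+\nu(z)\ge a$ in types $D$ and $E$}
\label{typeDE}
Here $\Gamma$ is not a chain. So either $I$ has at least three elements or
some $v_Q$ is at least $2$, and in both cases $\sum_{Q\in I}v_Q\ge2$.

Since $a\ge2$, we may use \eqref{length} for $i=1$ and $i=2$. The identity
$4\beta_r(v)-\beta_r(2v)=2v$, valid for $0\le v\le r/2$, then gives
$4\ell(1)-\ell(2)=\sum_{Q\in I}v_Q$. As $\gm^2\subseteq\ga_2\subseteq\gm$
and $\dim_k\sO/\gm^2=4$, we obtain
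\[
\dim_k\ga_2/\gm^2=4-\ell(2)=\sum_{Q\in I}v_Q\ge2 .
\]
Hence there are local parameters $x,y,z$ with $y,z\in\ga_2$. By Proposition
\ref{dynkin} they satisfy $\nu(y)+\nu(z)\ge4\ge a$.
\qed

\subsection{Proof of $\nu(y)+\nu(z)\ge a$ in type $A$}\label{typeA}
Here $\Gamma$ is a chain. So $I$ has at most two elements, and every $v_Q$
equals $1$, because $2\le v_Q\le r_Q/2$ would give a vertex with three
neighbours. Let $r_1\le r_2$ be the numbers $r_Q$, completed by $1$'s if $I$
has fewer than two elements. Then $\Gamma=A_{r_1+r_2-1}$, and Proposition
\ref{dynkin} gives
\begin{equation}\label{bound}
a\le r_1+r_2 .
\end{equation}
By \eqref{schur} we have $aE^3=1/r_1+1/r_2$. Put
$d(i)=\dim_k\ga_i/\ga_{i+1}=\ell(i+1)-\ell(i)$. Since
\[
\frac{2i+1}{r}+\beta_r(i+1)-\beta_r(i)
=\frac{2i+1}{r}+\frac{r-2\overline{i}-1}{r}
=1+2\Bigl\lfloor\frac ir\Bigr\rfloor ,
\]
taking differences in \eqref{length} yields
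\begin{equation}\label{graded}
d(i)=1+\Bigl\lfloor\frac{i}{r_1}\Bigr\rfloor
+\Bigl\lfloor\frac{i}{r_2}\Bigr\rfloor\qquad(0\le i<a).
\end{equation}

In particular $d(1)>0$, so there is an $x\in\gm$ with $\nu(x)=1$, and
necessarily $x\notin\gm^2$. We complete it to local parameters $x,y,z$ for
which $\nu(y)+\nu(z)$ is \emph{as large as possible}; the sum is at most $a$
by Lemma \ref{criterion}\,(1). Put $m=\nu(y)$ and $n=\nu(z)$. We may assume
that $m\le n$, and then $m\le n<a$. Give $x,y,z$ the weights $1,m,n$.

\begin{lem}\label{independent}
For $i\le n$, the monomials of weight $i$ in $x,y,z$ are linearly
independent in $\ga_i/\ga_{i+1}$.
\end{lem}

\begin{proof}
Let $h$ be a non-zero weighted homogeneous polynomial of weight $i\le n$.
Clearly $\nu(h)\ge i$, and we must show equality. If $h$ involves $z$, then
$i=n$ and $h=cz+h_0(x,y)$ with $c\in k^\times$. So $x,y,h$ are local
parameters, and $\nu(h)=n$ by maximality. Otherwise, as $k$ is algebraically
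closed, $h$ is a constant times a product of factors $x$ and
$y-\lambda x^m$ with $\lambda\in k$. Since $x,y-\lambda x^m,z$ are local
parameters, maximality gives $\nu(y-\lambda x^m)=m$. Hence $\nu(h)=i$.
\end{proof}

We now apply \eqref{graded} three times.
\begin{enumerate}
\item The ideal $\ga_m$ contains $x^m,y,z$, so
$d(0)+\dots+d(m-1)=\ell(m)\le m$. Each term is at least $1$, so $d(m-1)=1$
and $r_1\ge m$.
\item The monomials $x^m$ and $y$ have weight $m$, so $d(m)\ge2$ by Lemma
\ref{independent}. Thus $r_1\le m$, and therefore $r_1=m$.
\item The monomials $z$ and $x^{n-jm}y^j$ $(0\le j\le\lfloor n/m\rfloor)$
have weight $n$, so $d(n)\ge2+\lfloor n/r_1\rfloor$ by Lemma
\ref{independent}. Thus $r_2\le n$.
\end{enumerate}
With \eqref{bound} we conclude that
$\nu(y)+\nu(z)=m+n\ge r_1+r_2\ge a$.

In every type, Lemma \ref{criterion}\,(2) now applies, and Theorem
\ref{mainthm} is proved.
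\qed

\begin{thebibliography}{KMM87}
\bibitem[Co00]{Co00}A.\@ Corti,
{\itshape Singularities of linear systems and $3$-fold birational geometry},
Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note
Ser. 281 (2000), 259--312.
\bibitem[Cu88]{Cu88}S.\@ Cutkosky,
{\itshape Elementary contractions of Gorenstein threefolds},
Math. Ann. 280 (1988), 521--525.
\bibitem[H90]{H90}J.\@ E.\@ Humphreys,
{\itshape Reflection groups and Coxeter groups},
Cambridge Stud. Adv. Math. 29 (1990).
\bibitem[Kk01]{Kk01}M.\@ Kawakita,
{\itshape Divisorial contractions in dimension three which contract divisors
to smooth points}, Invent. Math. 145 (2001), 105--119; arXiv:math/0005207.
\bibitem[Kk02]{Kk02}M.\@ Kawakita,
{\itshape Divisorial contractions in dimension three which contract divisors
to compound $A_1$ points}, Compositio Math. 133 (2002), 95--116;
arXiv:math/0010207.
\bibitem[Kk03]{Kk03}M.\@ Kawakita,
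{\itshape General elephants of three-fold divisorial contractions},
J. Amer. Math. Soc. 16 (2003), 331--362; arXiv:math/0110050.
\bibitem[Kk12]{Kk12}M.\@ Kawakita,
{\itshape Supplement to classification of threefold divisorial contractions},
Nagoya Math. J. 206 (2012), 67--73.
\bibitem[Kk24]{Kk24}M.\@ Kawakita,
{\itshape Complex algebraic threefolds},
Cambridge Stud. Adv. Math. 209 (2024).
\bibitem[K88]{K88}Y.\@ Kawamata,
{\itshape Crepant blowing-up of $3$-dimensional canonical singularities
and its application to degenerations of surfaces},
Ann. Math. 127 (1988), 93--163.
\bibitem[K96]{K96}Y.\@ Kawamata,
{\itshape Divisorial contractions to $3$-dimensional terminal quotient
singularities}, Higher-dimensional complex varieties (Trento 1994),
de Gruyter (1996), 241--246.
\bibitem[KMM87]{KMM87}Y.\@ Kawamata, K.\@ Matsuda and K.\@ Matsuki,
{\itshape Introduction to the minimal model problem},
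Adv. Stud. Pure Math. 10 (1987), 283--360.
\bibitem[Ku04]{Ku04}S.\@ A.\@ Kudryavtsev,
{\itshape Divisorial contractions of $3$-folds},
preprint (2004), arXiv:math/0403382.
\bibitem[M82]{M82}S.\@ Mori,
{\itshape Threefolds whose canonical bundles are not numerically effective},
Ann. Math. 116 (1982), 133--176.
\bibitem[R87]{R87}M.\@ Reid,
{\itshape Young person's guide to canonical singularities},
Proc. Symp. Pure Math. 46 (1987), 345--414.
\end{thebibliography}

\end{document}
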